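# The domination number of large grids, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves, Pinlou, Rao and Thomassé proved by computer that the $n\times m$ grid has domination number $\lfloor (n+2)(m+2)/5\rfloor-4$ for $m\ge n\ge16$. We prove this exact formula by hand for all $m\ge n\ge n_0$, where $n_0$ is an explicit but very large constant. The proof does not reach $n=16$.

## 1. Introduction

Let $\gamma(n,m)$ be the domination number of the $n\times m$ grid, where $n\le m$, and put
$$F(n,m)=\left\lfloor\frac{(n+2)(m+2)}5\right\rfloor-4 .$$

Following work of Cockayne, Hare, Hedetniemi and Wimer [4], Chang [3] proved $\gamma\le F$ for $n\ge8$ and conjectured equality for $n\ge16$. Fisher [5] determined $\gamma$ for $n\le21$, and Alanko et al. [2] did so for $m\le29$. Guichard [8] proved $\gamma\ge F-5$ for $n\ge16$.

Gonçalves, Pinlou, Rao and Thomassé [7] proved the conjecture. They use a large dynamic program and more than a hundred $(\min,+)$ products of $8119\times8119$ matrices. All these lower bounds rely on a computer, as do the later adaptations [1, 9]. I know of no earlier computer-free proof of the formula, even for large grids.

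**Theorem 1.** *If $m\ge n\ge10^{41}$, then $\gamma(n,m)=F(n,m)$.*

**What is new.** The proof of Theorem 1 is elementary and uses no machine computation and no cited result. An exchange argument and the divergence of the harmonic series show that some minimum dominating set contains a cross-shaped piece of a perfect code, reaching all four sides. This separates the corners. Theorem 2 below, proved by counting and a hand case analysis, shows that each corner saves at most one vertex.

**What is not achieved.** This falls short of the full theorem of [7], which starts at $n=16$. If Fisher's values for $n=16,17,18$ are granted, our threshold drops to $10^5$ (Remark 6). For the remaining widths I have no replacement for the existing computations.

The use of perfect codes [6] with modified corners for the upper bound is Chang's. Counting wasted domination comes from [8, 7].

### Notation

For $p\in\mathbb Z^2$, the *plus* $N[p]$ consists of $p$ and its four neighbours. A set $D\subseteq\mathbb Z^2$ *dominates* $R$ if $R\subseteq N[D]$. We call points of $D$ *vertices* and points to be dominated *cells*. Put
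$$G=[1,m]\times[1,n],\qquad G^+=[0,m+1]\times[0,n+1],$$
$$P=\{(x,y):x,y\ge1\},\qquad P^+=\{(x,y):x,y\ge0\}.$$
A vertex outside $G$ dominates at most one cell of $G$ and can be moved onto it. So allowing outside vertices does not change $\gamma$. The same holds for $P$.

A *code* is one of the ten sets $\{(x,y):2x\pm y\equiv j\pmod 5\}$. The pluses centred on a code partition $\mathbb Z^2$. The symmetries of $\mathbb Z^2$ permute the codes, and reflection in $x=y$ exchanges the two signs.

**Theorem 2 (corner theorem).** *Let $L$ be a code and let $Q\subseteq L\cap P^+$ be finite. Every set that dominates $N[Q]\cap P$ has at least $|Q|-1$ vertices.*

## 2. The upper bound

**Lemma 3.** *A box with $A$ cells contains at least $\lfloor A/5\rfloor$ points of every code, and exactly that many of some code.*

*Proof.* Five consecutive cells of a row or column contain exactly one code point. Cutting off strips of width 5, we may assume that both sides are at most 4. A $2\times3$ box, in either orientation, contains a code point, so a $3\times4$ box contains two. A $4\times4$ box contains at least $5-2=3$. This covers all cases. The second assertion follows by averaging. ∎

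Let $n\ge16$, and take a code $L$ with $|L\cap G^+|=F+4$. The set $L\cap G^+$ dominates $G$. We save one vertex at each corner.

By symmetry, consider the corner at the origin, with $L=\{t\equiv T \pmod 5\}$, where $t=2x+y$ and $T\in\{0,2,4,6,8\}$. Remove the code points with $t\le T$; there are $1,2,3,5,7$ of them, respectively. Insert the points of $P$ with $t\in\{T+1,T-3\}$; there are $0,1,2,4,6$.

For odd $\tau$, the points of $P$ with $t=\tau$ dominate all cells of $P$ with $\tau-2\le t\le\tau+1$. So every cell with $t\le T+2$ remains dominated. The four removed sets are disjoint because $n\ge16$. Hence $\gamma\le F$.

## 3. Theorem 1 follows from Theorem 2

The *depth* of $(x,y)\in G^+$ is $\min(x,y,m+1-x,n+1-y)$. Among the smallest sets $D\subseteq G^+$ that dominate $G$, choose one of least total depth.

The *loss* at a cell $z$ is $|N[z]\cap D|-1$ if $z\in G$, and $|N[z]\cap D|$ otherwise. It is nonnegative. By the upper bound, the total loss is
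$$5|D|-mn\le 2m+2n. \tag{1}$$
A box in $G$ is *clean* if it carries no loss.

**Lemma 4 (rigidity).** *Take a clean box with at least 7 rows and 9 columns, and delete two layers from each side. On the remaining box $B$, the set $D$ coincides with a code.*

*Proof.* The box $B$ contains a plus, and hence some $p\in D$. The cell $p+(1,1)$ must be dominated by $p+(2,1)$ or $p+(1,2)$, and similarly in the other three diagonal directions. The set $D$ cannot contain both of $p+(2,\pm1)$, nor any rotation of this pair about $p$. So $D$ contains one of the quadruples
$$\{p\pm(2,1),\ p\pm(-1,2)\},\qquad \{p\pm(2,-1),\ p\pm(1,2)\}$$
and avoids the other. If one of these four vertices lies in $B$, its quadruple contains $p$ and so is of the same kind.

The points of the corresponding code in $B$ are connected by these steps: those in any three consecutive rows form a path from left to right, and every row contains one. So they all belong to $D$. Any further vertex in $B$ would cause loss. ∎

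**Lemma 5 (growth).** *Let $b\ge3y+2$, and let $B=[x-b,x+b]\times[y,y+2]\subseteq G$ consist of cells whose depth equals their ordinate. If $D\supseteq L\cap B$ for a code $L$, then*
$$D\supseteq L\cap\bigl([x-2,x+2]\times[0,y+2]\bigr).$$

*Proof.* By symmetry let $L=\{2x+y\equiv j\}$. Take $p\in L$ in row $y-1$, at most $b-3$ columns from $x$. Then $D$ contains
$$p+(2,1),\quad p+(-1,2),\quad p+(1,3),\quad p+(-3,1).$$
If $p\notin D$, the cell $p+(0,1)$ is dominated by $p+(0,1)$, $p+(\pm1,1)$ or $p+(0,2)$. The plus of each of these is covered by the pluses of $p$ and the four displayed vertices. Moving that dominator to $p$ would therefore preserve domination and reduce the total depth. So $p\in D$.

Repeat this row by row, losing three columns on each side per row. ∎

Put $J=2\cdot10^{18}$ and $h=7J$. Note that $\ln J>42$.

**Step 1: almost all the loss is near the sides.** For $4h<x\le m-4h$, call $x$ *good* if $D$ has a vertex in each of the rows 0 and 1 within the columns $[x-2,x+2]$. Otherwise call $x$ *bad*.

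A vertex in row 0 causes loss 4 outside $G$, and a vertex in row 1 causes loss 1 there. Each vertex serves at most five values of $x$. So the loss below $G$ caused by these vertices is at least the number of good $x$.

If $x$ is bad, Lemmas 4 and 5 show that none of the boxes
$$K_j(x)=[x-21j-13,\ x+21j+13]\times[7j+1,\ 7j+7],\qquad 0\le j<J,$$
is clean. Let each cell of $K_j(x)$ with positive loss pay $1/(42(j+1))$ to $x$. A cell determines $j$ and lies in at most $42j+27$ of these boxes, so it pays at most 1. Each bad $x$ receives at least
$$\frac1{42}\left(1+\frac12+\dots+\frac1J\right)>1 .$$

Thus the zone $\{h<x\le m-h,\ y\le h\}$ has loss at least $m-8h$. The corresponding bounds hold on the other three sides, and the four zones are disjoint. By (1), the interior $[h+1,m-h]\times[h+1,n-h]$ has loss at most $32h$.

**Step 2: a cross.** For $5h<x\le m-5h$, consider the band
$$[x-3h-13,\ x+3h+13]\times[h+1,n-h].$$
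A cell lies in at most $6h+27$ bands, and $32h(6h+27)<10^{41}-10h$. So some band is clean. Apply Lemma 4 to it, and then Lemma 5 at both ends. We find a code $L$ all of whose points in $[x-2,x+2]\times[0,n+1]$ belong to $D$.

In the same way we find a horizontal strip of width 5. Its code is also $L$, since both codes coincide with $D$ where the bands cross.

**Step 3: the corners.** The points of $L\cap G^+$ outside the two strips form four sets $Q_1,\dots,Q_4$, one at each corner. No vertex dominates cells of two different sets $N[Q_i]$, and no code point of the strips dominates a cell of any of them. By Theorem 2, at least $|Q_i|-1$ vertices of $D$ are needed for $N[Q_i]\cap G$. With Lemma 3,
$$|D|\ge|L\cap G^+|-4\ge F(n,m).\qquad∎$$

**Remark 6.** Assume Fisher's result that $\gamma(y,q)=F(y,q)$ for $y=16,17,18$ and all $q\ge y$. Then $n\ge10^5$ suffices.

Take $h=18$ and $q=m-40$, and let $S_y$ count the vertices of $D$ in $[20,m-19]\times[0,y]$. Then $S_{y+1}\ge\gamma(y,q)$, so
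$$S_{17}+3S_{18}+S_{19}\ge19(q+2)-25.$$
The left side counts dominations of cells in the bottom zone, which contains $18(q+4)$ cells of $G$. So this zone has loss at least $m-99$. Treating the other sides likewise, the interior has loss at most 396. Since $396(6h+27)<10^5-10h$, Steps 2 and 3 apply.

## 4. Proof of the corner theorem

Put $t(x,y)=2x+y$ and $s(x,y)=x+3y$. We may assume $L=\{t\equiv j\pmod5\}$. Since $s\equiv3t$, the function $s$ is also constant modulo 5 on $L$. The code vectors
$$a=(2,1),\qquad c=(-1,2),\qquad e=c-a=(-3,1)$$
change $(t,s)$ by $(5,5)$, $(0,5)$ and $(-5,0)$.

Write $p\preceq q$ if $t(p)\le t(q)$ and $s(p)\le s(q)$. A *staircase* is a finite down-set of $(L\cap P^+,\preceq)$.

Suppose that $D$ dominates $R=N[Q]\cap P$ and $|D|\le|Q|-2$. By adding the same points to $Q$ and $D$, we may assume that $Q$ is a staircase. Choose such a counterexample with $|Q|$ least. Subject to this, choose $D\subseteq P$ with $\sum_{d\in D}t(d)$ least.

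We shall show that $D$ wastes too much domination: partly along the rim of $Q$, and partly along the two axes.

### 4.1 The rim

A vertex $d\in D$ is *confined* to $S\subseteq Q$ if $N[d]\cap R\subseteq N[S]$. If $S\ne\emptyset$ and $Q\setminus S$ is a staircase, then fewer than $|S|$ vertices are confined to $S$. Otherwise deleting them and $S$ would give a smaller counterexample.

**Claim A.** *Let $p=(x,y)\in Q$.*

1. *If $y\ge1$ and $p-e\notin Q$, then $p-c\in Q$, and $D$ contains $p+(1,0)$ or $p+(1,-1)$.*
2. *If $x\ge1$ and $p+c\notin Q$, then $p+e\in Q$ and $p+(-1,1)\in D$.*

*Proof.* The table lists the possible dominators of $p+(1,0)$ and $p+(0,1)$ other than $p$. Each meets $N[p]$ and two other code pluses. All entries are relative to $p$.

| dominator | centres of the other two pluses |
|---|---|
| $(1,0)$ | $-c,\ a$ |
| $(1,-1)$ | $-c,\ -e$ |
| $(2,0)$ | $a,\ -e$ |
| $(1,1)$ | $a,\ a+c$ |
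| $(0,1)$ | $a,\ c$ |
| $(0,2)$ | $c,\ a+c$ |
| $(-1,1)$ | $c,\ e$ |

Let $S=\{q\in Q:q\succeq p\}$. In case 1, $S=\{p,p+c,\dots,p+ic\}$ for some $i$, and every $q\in S$ satisfies the hypothesis. The cells $q+(1,0)$ have distinct dominators, and that of $q+(1,0)$ is confined to $\{q,q-c\}\cap Q$. If the conclusion fails, the dominator of $p+(1,0)$ is confined to $\{p\}$. Then $|S|$ vertices are confined to $S$, a contradiction.

Case 2 is the same, with $S=\{p,p-e,\dots,p-ie\}$ and the cells $q+(0,1)$. ∎

**Claim B.** *If $p\in Q$, then $D$ dominates every $z\in P$ with $t(z)\le t(p)+2$ and $s(z)\le s(p)+3$.*

*Proof.* Let $z\in N[q]$ with $q\in L$. Unless $z=q-(0,1)$, the congruences give $q\preceq p$, so $z\in R$. If $z=q-(0,1)$, they give $q-c\preceq p$, so $q-c\in Q$. Then either $q\in Q$, or $z\in D$ by Claim A(2). ∎

Among the points of $Q$ with greatest $t$, let $p_0$ have least $s$. By Claim A(1), $p_0=(X,0)$ for some $X$. While $p_i$ has positive abscissa, put $p_{i+1}=p_i+c$ if this point is in $Q$, and $p_{i+1}=p_i+e$ otherwise. By Claim A(2), this path stays in $Q$. We call it the *rim*. It ends at a point $p_r=(0,Y)$.

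By induction, $p_i+a\notin Q$ for all $i$. Each step increases $2y-x$ by 5, so
$$r=(X+2Y)/5 .$$

Call a cell *grey* if $t\equiv j-1\pmod5$, and *white* otherwise. Every plus has exactly four white cells.

**Claim C.** *$D$ dominates at least $r$ white cells of $P\setminus R$.*

*Proof.* For a rim step $p\to p+e$, the vertex $p+(-1,1)$ dominates the code point $p+c\notin Q$. For a rim step $p\to p'=p+c$, Claim A(1) gives $p+(0,1)\in D$ or $p'+(1,0)\in D$. These dominate $p+(1,1)$ and $p'+(1,1)$ respectively. All these cells are white and lie in $P\setminus R$.

Two steps give the same cell only if $D$ contains both $p+(1,0)$ and $p+(0,1)$, for a point $p$ between two $c$-steps. But then $p+(1,0)$ could be replaced by $p+(1,-1)$, reducing $\sum t(d)$. ∎

### 4.2 The count

Order $D$ lexicographically by $(\min(x,y),\max(x,y),x)$. A *unit* is a pair $(d,z)$ such that $d\in D$, the cell $z\in N[d]$ is white, and either $z\notin P$ or an earlier vertex also dominates $z$. We call $d$ its *owner*, and call the unit *outer* if $z\notin P$.

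Let $U$ be the number of units and $W$ the number of white cells of $R$. By Claim C,
$$4|D|\ge W+r+U. \tag{2}$$

Call the points of $Q$ on the axes *slots*. There are $k$ bottom slots, at $x=x_0,x_0+5,\dots,X$, and $l$ left slots, at $y=y_0,y_0+5,\dots,Y$. Here
$$(x_0,y_0)\in\{(0,0),(1,2),(2,4),(3,1),(4,3)\}.$$
Put $\delta=1$ if $x_0=0$, in which case the origin counts on both sides, and $\delta=0$ otherwise.

The plus of a slot has three white cells outside $P$, or four for the origin. Each point $(1,y)\in Q$ with $y\ge1$ contributes one more. Since $p_r+a\notin Q$, these points have $y\le Y-2$. Their number is therefore at most $l'$, where $l'=l-1$ if $y_0\le2$ and $l'=l$ otherwise. No other point contributes, so
$$4|Q|\le W+3k+3l+l'-2\delta .$$
Subtract (2) and use $r=k+2l-3+(x_0+2y_0)/5$. In each of the five cases we obtain
$$8\le4(|Q|-|D|)\le 2k+2l+1-\delta-U .$$
For a contradiction it now suffices to prove
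$$U\ge2k+2l-6-\delta. \tag{3}$$
That is, we need two units per slot, with $6+\delta$ exemptions.

### 4.3 Quotas

Give the slot at position $\sigma$ local coordinates:
$$\langle u,w\rangle=(\sigma-3+u,\ w)\ \text{ on the bottom},\qquad \langle u,w\rangle=(w,\ \sigma+4-u)\ \text{ on the left}.$$
We call $u$ the *column* and $w$ the *level*. Changing the slot on a given side shifts $u$ by a multiple of 5. On both sides, $\langle u,w\rangle$ is grey exactly when $2u+w\equiv0\pmod 5$. So on levels $0,1,2,3,4$ the grey columns are $u\equiv0,2,4,1,3$ respectively.

A *post* is a column $u$ with $\langle u,1\rangle\in D$. The posts *of a slot* are those in $\{1,2,3,4\}$.

Each slot has *quota* 2, less the following discounts. Negative quotas count as 0, and discounts on nonexistent slots are ignored.

**At the ends of the rim (total 4).** Discount left slot $Y$ by 2, left slot $Y-5$ by 1, and bottom slot $X$ by 1. If the rim begins with two $e$-steps, give the last discount to bottom slot $X-5$ instead.

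**At the corner (total $2+\delta$).**

- If $x_0\ge2$, discount bottom slot $x_0$ and left slot $y_0$ by 1 each.
- If $x_0=1$, do the same when $D$ contains $(1,1)$ or $(2,1)$. Otherwise $(1,2)\in D$, and we discount bottom slot 1 by 2.
- If $x_0=0$, discount bottom slot 0 by 2. Call the corner *crowded* if $(2,1)\in D$ or left slot 0 has at least two posts. If it is crowded, discount bottom slot 5 by 1; if not, discount left slot 0 by 1.

We now meet all quotas with distinct units. Section 4.7 checks that every cell we inspect is indeed dominated by $D$.

### 4.4 Finding units

Two vertices are *close* if their $\ell_\infty$-distance is 1. They then dominate two common cells, at most one of them grey, so the later vertex owns a unit. In every pair used below, the later vertex is the one on the higher level or, on equal levels, the one farther from the corner.

**Fork rule.** *If $z$ and $z+\langle\pm2,1\rangle$ are in $D$ and $z+\langle0,1\rangle$ is white, then a vertex one to three levels above $z$ owns a unit.*

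Here vectors are added in local coordinates. Let $\varepsilon=\pm1$ be the column direction pointing away from the corner. Inspect $z+\langle0,2\rangle$ and $z+\langle\varepsilon,2\rangle$. If their dominators are $z+\langle0,3\rangle$ and $z+\langle\varepsilon,3\rangle$, these are close. Otherwise one dominator is

- $z+\langle0,1\rangle$, $z+\langle0,2\rangle$ or $z+\langle\varepsilon,1\rangle$, which shares the cell $z+\langle0,1\rangle$ with $z$; or
- $z+\langle\pm1,2\rangle$ or $z+\langle2\varepsilon,2\rangle$, which is close to one of $z+\langle\pm2,1\rangle$.

This proves the rule. The owner's column differs from that of $z$ by $-\varepsilon$, $0$, $\varepsilon$ or $2\varepsilon$.

**Bottom slot $X$, when the rim begins with two $e$-steps.** Here $D$ contains $(X-1,1)$ and $(X-4,2)$. The first owns an outer unit. Any dominator of $p_1=(X-3,1)$ is close to one of the two, which gives a second unit. Its owner has $x\ge X-4\ge2$ and $y\le2$. All other non-outer bottom units chosen below then have owners with $x\le X-5$.

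**All other slots with positive quota.** Each post $u$ of the slot gives an outer unit at $\langle u,0\rangle$. If the slot has no post, the cells $\langle2,1\rangle,\langle3,1\rangle$ force $\langle2,2\rangle,\langle3,2\rangle\in D$. Both are white, so this gives two units. A slot takes only as many units as its quota.

There remains a slot with quota 2 and exactly one post $u$, which needs one more unit. If $u=4$, then $\langle2,2\rangle\in D$. If moreover 0 is not a post, then also $\langle1,2\rangle\in D$, and we use this close pair. We call the level-2 pairs found so far *gap pairs*.

In the remaining cases define the slot's *pivot* $v$ by $v=u$ if $u\le3$, and $v=0$ if $u=4$. It is a post, and $\langle v,2\rangle$ is white. Use the first rule that applies.

**(a)** *Another post is within distance 2 of $v$.* Take a nearest one. The two vertices are close, or they share their midpoint. For $v=0,1,2,3$, the midpoint is on level 1 in column $-1,0,1,4$ respectively, so it is white.

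**(b)** *$D$ contains $\langle v-1,2\rangle$, $\langle v,2\rangle$ or $\langle v+1,2\rangle$.* That vertex shares the cell $\langle v,2\rangle$ with $\langle v,1\rangle$.

**(c)** *$D$ contains both $\langle v\pm2,2\rangle$.* Apply the fork rule at $\langle v,1\rangle$. Since (b) fails, the owner is on level 3 or 4.

**(d)** *Otherwise* $\langle v+2\eta,2\rangle\notin D$ for some $\eta=\pm1$. The cell $\langle v+2\eta,1\rangle$ forces a post at $v+3\eta$, and the cell $\langle v+\eta,2\rangle$ forces $\langle v+\eta,3\rangle\in D$. The cell $\langle v+2\eta,2\rangle$ is dominated by $\langle v+2\eta,3\rangle$ or by $\langle v+3\eta,2\rangle$. This gives a close pair: a *horizontal pair* on level 3, or a *vertical pair* at the post $v+3\eta$.

### 4.5 Units chosen on the same side

The outer units are distinct. We compare the others by the level of their owner. Recall that pivots are congruent to $0,1,2$ or $3$ modulo 5, and that each slot has at most one.

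*Level 1.* These units come from (a), and the owner determines the pair of consecutive posts. A pair is used twice only if both posts are pivots. After a shift by a multiple of 5, these pivots are 3 and 5. Call this **clash I**.

*Level 2.* A gap pair is at least two columns from every post, so no other rule uses its owner. Distinct pivots using (b) are at least three columns apart, so they use distinct owners.

A vertical pair at a post $u$ can be used only by pivots among $u-3,u,u+3$, and at most two of these are pivots. If $u\equiv0,1,3$, both of its cells are white and it supplies two units. If $u\equiv4$, only $u+3$ can be a pivot. If $u\equiv2$, it can be used twice only by $u$ and $u+3$. Call this **clash II**.

*Levels 3 and 4.* Two pivots using (c) are at least four columns apart, since otherwise (a) or (b) would apply. So their owners differ. A horizontal pair lies between consecutive posts at distance 3 with no level-2 vertex strictly between them. Neither post can use (c), so no owner from (c) lies there. If both posts use the pair, they are $2,5$ or $3,6$ up to a shift. Then both cells of the pair are white, and it supplies two units.

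In each clash we now find one additional unit.

**Clash I (pivots 3 and 5).** The only posts in $[1,9]$ are $3,5,9$, and $\langle7,2\rangle\in D$. Inspect, in order,
$$\langle4,2\rangle,\quad\langle2,2\rangle,\quad\langle2,3\rangle,\quad\langle6,3\rangle .$$
If their dominators are respectively
$$\langle4,3\rangle,\quad\langle1,2\rangle,\quad\langle2,4\rangle,\quad\langle6,4\rangle,$$
apply the fork rule at $\langle4,3\rangle$. Otherwise consider the first dominator that differs. It is close to a vertex already found, or it is $\langle2,3\rangle$ and shares the white cell $\langle3,3\rangle$ with $\langle4,3\rangle$.

The new owner is on level at least 2, in one of the columns $1,\dots,7$. No other chosen unit on this side has its owner there.

**Clash II (pivots 2 and 5).** Here $\langle2,2\rangle,\langle4,3\rangle\in D$, and 0 and 1 are not posts. Inspect $\langle0,2\rangle$.

- If $\langle0,2\rangle$ or $\langle1,2\rangle$ is in $D$, it shares the white cell $\langle1,2\rangle$ with $\langle2,2\rangle$. No unit at that cell has been chosen on this side.
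- Otherwise, if $\langle-1,2\rangle\in D$, the cell $\langle0,1\rangle$ forces a post at $-1$. This gives a vertical pair that only pivot 2 can use.
- Otherwise $\langle0,3\rangle\in D$, and we apply the fork rule at $\langle2,2\rangle$. The owner is on level 3 in columns $1,\dots,3$, or on a higher level in columns $0,\dots,4$. No other chosen unit on this side has its owner there.

Different clashes involve disjoint pairs of slots, so their additional units are distinct too.

### 4.6 Units chosen on different sides

Again only non-outer units matter, and we return to $(x,y)$ coordinates. The discounts ensure that every bottom pivot has $x\ge3$. Reading off the rules, every bottom owner has $x\ge y$, with three possible exceptions:

- $(1,2)$;
- $(2,3)$, from (c) at the pivot $x=3$, which requires $x_0\le1$;
- $(3,4)$, from clash II, which requires $x_0=0$.

Suppose first that we are not in the crowded case. Then every left pivot has $y\ge6$, every left owner has $y>x$, and $(1,2)$ is not a left owner. The vertex $(3,4)$ is a left owner only through clash I with $x_0=1$.

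The vertex $(2,3)$ is a left owner only through a gap pair with $x_0=3$, or through a vertical pair at $(1,3)$ with $x_0=0$. The latter is impossible. In an uncrowded corner with $x_0=0$, left slot 0 has a single post, and its vertex must dominate $(1,1)$. So the two sides have no common owner.

In the crowded case every bottom pivot has $x\ge7$. Every bottom owner then has $x\ge y$, and is $(4,2)$ or has $x\ge5$. The only possible left owners with $x\ge y$ come from left slot 0. They are $(2,1),(2,2),(3,2),(3,3),(4,4)$. Again there is no common owner.

### 4.7 The inspected cells are dominated

All inspected cells lie in $P$. On the bottom, pivots have $x\ge3$, and slot 1 has a post whenever its quota is positive. On the left, only slot 0 needs attention. If it has a pivot, then $\langle3,2\rangle=(2,1)\in D$. So pivots 2 and 3 use (a) or (b), and pivot 1 can use (d) only away from the corner.

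It remains to apply Claim B. A slot of quota 1 inspects only $\langle2,1\rangle$ and $\langle3,1\rangle$. These are covered by $p=p_0$ on the bottom and $p=p_r$ on the left.

Now consider slots of quota 2. For a clash, use the coordinates of the slot farther from the corner.

- **Left side.** Here $\sigma\le Y-10$, and all inspected cells have $2w-u\le8$, $u\ge-2$ and $w\le5$. Hence $t\le Y+2$ and $s\le3Y+3$. Take $p=p_r$.
- **Bottom side.** Apart from the cell $p_1\in R$ used for slot $X$, all inspected cells have $2u+w\le12$ and $u+3w\le15$. That is, $t\le2\sigma+6$ and $s\le\sigma+12$. If $\sigma\le X-10$, take $p=p_0$. If $\sigma=X-5$, the rim does not begin with two $e$-steps. Then $t(p_2)\ge2X-5$ and $s(p_2)\ge X+5$, so we take $p=p_2$.

All quotas are therefore met by distinct units. This proves (3), and with it Theorems 2 and 1. ∎

## References

1. E. Acosta Troncoso and L. M. Rivera, *The domination number of the 2-token graph of path graphs*, arXiv:2610.11265 (2026).
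2. S. Alanko, S. Crevals, A. Isopoussu, P. Östergård and V. Pettersson, *Computing the domination number of grid graphs*, Electron. J. Combin. 18 (2011), P141.
3. T. Y. Chang, *Domination numbers of grid graphs*, Ph.D. thesis, University of South Florida, 1992.
4. E. J. Cockayne, E. O. Hare, S. T. Hedetniemi and T. V. Wimer, *Bounds for the domination number of grid graphs*, Congr. Numer. 47 (1985), 217–228.
5. D. C. Fisher, *The domination number of complete grid graphs*, manuscript. The values are reproduced in [7].
6. S. W. Golomb and L. R. Welch, *Perfect codes in the Lee metric and the packing of polyominoes*, SIAM J. Appl. Math. 18 (1970), 302–317.
7. D. Gonçalves, A. Pinlou, M. Rao and S. Thomassé, *The domination number of grids*, SIAM J. Discrete Math. 25 (2011), 1443–1453.
8. D. R. Guichard, *A lower bound for the domination number of complete grid graphs*, J. Combin. Math. Combin. Comput. 49 (2004), 215–220.
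9. M. Rao and A. Talon, *The 2-domination and Roman domination numbers of grid graphs*, Discrete Math. Theor. Comput. Sci. 21(1) (2019).
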